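\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\lab}{lab}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{{\color{darkblue}\emph{#1}}}

\title{Normal forms on nestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curien and Laplante-Anfossi proved that their term rewriting system on the vertices of a nestohedron is confluent and terminating.
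We give a two-paragraph proof, which treats open and closed terms at once and uses no coordinates, no classification of $2$-faces and no form of Newman's lemma.
The same argument applies to their rewriting system on all faces.
We also recover, as a consequence, the correspondence between local confluence diagrams and $2$-faces.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{From associativity to nestohedra}
The rule $(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ orients the edges of the associahedra, and its termination and confluence lie behind Mac Lane's coherence theorem.
Curien and Laplante-Anfossi~\cite{CLA24} extended this picture to all nestohedra.
To an ordered connected hypergraph $\HH$ they attach a many-sorted term rewriting system $(\Sigma^c_\HH,R^c_\HH)$, whose closed terms of top sort are the vertices of the nestohedron of $\HH$.
Their main theorem~\cite[Thm.~3.25]{CLA24} says that this system is confluent and terminating.

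Their proof has three parts.
Termination is obtained, following Barnard and McConville~\cite[Lem.~2.8]{BM21}, by computing how Postnikov's coordinates~\cite{P09} change along an edge, and is then transferred from closed to open terms.
Local confluence is obtained from a list of the possible $2$-faces and of their orientations.
Newman's lemma concludes.
For closed terms there is also a geometric proof, since a generic linear functional orients the graph of a polytope with a unique sink, see~\cite[Sec.~1.3]{CLA23}.
This second route rests on a convex realization of the nestohedron and on the computation of its edge directions.

\subsection*{Looking at the root}
We prove the theorem (Theorem~\ref{thm:main}) directly from the definitions.
A term is a tree labelled by vertices of $\HH$, and a rule exchanges a parent with a child carrying a larger label.
\begin{enumerate}
\item The label of the root can only increase, so it is eventually constant. Termination follows by induction.
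\item The root of an irreducible term carries its largest label. Uniqueness of normal forms, and hence confluence, follows by induction.
\end{enumerate}
Neither induction needs to know how a rule redistributes the subtrees, and we never compare two steps leaving the same term.

\subsection*{Faces}
A second system $(\Sigma_\HH,R_\HH)$, on all the faces of the nestohedron, is defined in~\cite{CLA24}.
With two small changes, our proof shows that it is confluent and terminating too (Theorem~\ref{thm:constructs}).
Moreover, the description of local confluence diagrams by $2$-faces~\cite[Thm.~3.24, Prop.~3.27]{CLA24} can be deduced from the main theorem for open terms, without listing the shapes of these faces (Theorem~\ref{thm:two-faces}).

\subsection*{Related work}
Deducing confluence from termination and uniqueness of normal forms is a textbook method~\cite{BN98}, and minimal counterexamples are a standard tool in termination proofs, see for instance~\cite{D82}.
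That exactly one vertex of a nestohedron is a decreasing tree is known: it is the constant term in the descent formula of Postnikov, Reiner and Williams for the $h$-polynomial~\cite[Sec.~8]{PRW08}.
Statements of the same kind for geometric lattices appear in~\cite{CFL26}.
Curien, Delcroix-Oger and Obradovi\'c~\cite[Sec.~3]{CDO26} proved that the relation on all faces is acyclic, which amounts to the termination half of Theorem~\ref{thm:constructs} and also yields termination on vertices.
We have not compared our termination argument with their proof, and claim no priority for it.
Our contribution is the observation that (1) and (2) suffice for the whole theorem, open terms included.
None of the results just mentioned is used below.

\subsection*{Plan of the paper}
Section~\ref{s:terms} sets up the two rewriting systems.
The main theorem is proved in Section~\ref{ss:main}.
The rest of Section~\ref{s:convergence}, and Section~\ref{s:faces}, contain the complements on faces.

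\subsection*{Notations}
We write $\to^*$ for the reflexive and transitive closure of $\to$, and often write $x$ for the singleton $\set{x}$.

\section{Hypergraphic terms}
\label{s:terms}

In this section, we fix the vocabulary and restate the definitions of~\cite[Sec.~3]{CLA24}.

\subsection{Hypergraphs}
An \defn{ordered hypergraph} $\HH$ consists of a finite totally ordered set $H$ and a family of non-empty subsets of $H$, the \defn{hyperedges}, which includes the singletons.
The \defn{components} of a subset $Z\subseteq H$ are the parts of the finest partition of $Z$ such that every hyperedge contained in $Z$ lies in a single part.
We call $Z$ \defn{connected} if it has exactly one component.
Components are connected.
Throughout, $\HH$ is an ordered hypergraph with $H$ connected.

For $X\subseteq K\subseteq H$, the notation $K,X\leadsto K_1,\ldots,K_n$ means that $K_1,\ldots,K_n$ are the components of $K\setminus X$.
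They are listed in a fixed order, whose choice will play no role.

\subsection{Recollections on rewriting}
We use many-sorted terms, as in~\cite[Sec.~3.1]{CLA24}.
A \defn{term} is either a variable or an expression $f(t_1,\ldots,t_n)$, where the sorts of the \defn{arguments} $t_i$ are the input sorts of the function symbol $f$.
We call $f$ the \defn{head} of the term, and the sort of the term is the output sort of $f$.
A term without variables is \defn{closed}.

Given a rule $l\to r$, a \defn{step} replaces a subterm of the form $\sigma(l)$ by $\sigma(r)$, where $\sigma$ is a sort-preserving substitution.
The step is \defn{at the root} if this subterm is the whole term. Otherwise it takes place inside one argument.
A term is \defn{irreducible} if no step leaves it.
A system is \defn{terminating} if there is no infinite sequence of steps, and \defn{confluent} if, whenever $s\to^* t$ and $s\to^* t'$, there is a term $u$ with $t\to^* u$ and $t'\to^* u$.

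\subsection{The signatures}

\begin{definition}
The sorts of the signature $\Sigma_\HH$ are the connected subsets $K\subseteq H$.
There is one variable of sort $K$, also written $K$.
For each non-empty $X\subseteq K$ there is a function symbol $(X,K)$, with output sort $K$ and input sorts $K_1,\ldots,K_n$, where $K,X\leadsto K_1,\ldots,K_n$.
We call $X$ the \defn{label} of this symbol.
The signature $\Sigma^c_\HH$ is obtained by keeping only the function symbols whose label is a singleton.
\end{definition}

The closed terms of sort $H$ over $\Sigma_\HH$ and over $\Sigma^c_\HH$ are called \defn{constructs} and \defn{constructions}, respectively.
They index the faces and the vertices of the nestohedron of $\HH$, see~\cite{DP11,CIO19}.
The \defn{label set} $\lab(t)$ of a term $t$ is the union of the labels of its function symbols.

\begin{lemma}
\label{l:labels}
The labels in a term $t$ of sort $K$ are pairwise disjoint subsets of $K$.
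The variables of $t$ are the components of $K\setminus\lab(t)$, each occurring once.
If $t=(X,K)(t_1,\ldots,t_n)$ and $K,X\leadsto K_1,\ldots,K_n$, then $\lab(t_i)=\lab(t)\cap K_i$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case of a variable being clear.
The sets $X,K_1,\ldots,K_n$ partition $K$, and $\lab(t_i)\subseteq K_i$. This gives the first and last assertions.
A hyperedge contained in $K\setminus X$ lies in a single $K_i$, so the components of $K\setminus\lab(t)$ are those of the sets $K_i\setminus\lab(t_i)$ taken together. This gives the second.
\end{proof}

\subsection{The rules}
Let $[X]_K$ be the term with head $(X,K)$ all of whose arguments are variables.
If $Y$ is a non-empty subset of a component $J$ of $K\setminus X$, let $[X(Y)]_K$ be the result of substituting $[Y]_J$ for the variable $J$ in $[X]_K$.
In particular, $[x(y)]_K$ is defined for all distinct $x,y\in K$.
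Since no variable is repeated in these terms, every term with head $(X,K)$ is an instance of $[X]_K$, and it is an instance of $[X(Y)]_K$ as soon as the head of one of its arguments has label $Y$.

\begin{definition}
\label{def:rules}
The set $R^c_\HH$ of rules over $\Sigma^c_\HH$ consists of
\[
[x(y)]_K\longrightarrow [y(x)]_K \qquad\text{for $K$ connected and $x<y$ in $K$.}
\]
The set $R_\HH$ of rules over $\Sigma_\HH$ consists, whenever $[X(Y)]_K$ is defined, of
\begin{align*}
[X(Y)]_K&\longrightarrow [X\cup Y]_K &&\text{if }\max Y<\min X,\\
[X\cup Y]_K&\longrightarrow [X(Y)]_K &&\text{if }\max X<\min Y.
\end{align*}
\end{definition}

The two sides of a rule have the same sort and the same label set, hence the same variables by Lemma~\ref{l:labels}.
So the rules are well formed, and
\begin{equation}
\label{eq:invariant}
\text{every step preserves the sort and the label set of a term.}
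\end{equation}

\begin{rem}
These are the rules of~\cite[Def.~3.14 and~3.9]{CLA24}.
The variables are written out there, while here we let the sorts put them in place, which they do in only one way.
In particular, a set which is a component of both $K\setminus x$ and $K\setminus y$ is an argument of the head on both sides of $[x(y)]_K\to[y(x)]_K$.
\end{rem}

\section{Termination and confluence}
\label{s:convergence}

We first prove the main theorem, and then adapt the proof to constructs.

\subsection{Normal forms of constructions}
\label{ss:main}

\begin{thm}[{\cite[Thm.~3.25]{CLA24}}]
\label{thm:main}
For every ordered connected hypergraph $\HH$, the system $(\Sigma^c_\HH,R^c_\HH)$ is terminating and confluent, on all terms of all sorts.
\end{thm}

\begin{proof}
\emph{Termination.}
Suppose that there is an infinite sequence of steps, and choose one whose sort $K$ has minimal cardinality.
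A step at the root strictly increases the label of the head, and any other step leaves the head unchanged.
As $K$ is finite, only finitely many steps are at the root.
From some point on, the head is therefore fixed and all steps take place in its finitely many arguments, so one argument is rewritten infinitely often.
The sort of this argument is a proper subset of $K$, a contradiction.

\emph{Confluence.}
We show by induction on $|K|$ that an irreducible term $t$ is determined by its sort $K$ and its label set $L$.
If $L$ is empty, then $t$ is the variable $K$.
Otherwise, the labels of $t$ decrease along every branch, since a symbol $(x,J)$ with a child labelled $y>x$ would give an instance of the left-hand side $[x(y)]_J$.
Hence the head of $t$ is $(\max L,K)$.
This determines the sorts $K_i\subsetneq K$ of the arguments.
The $i$th argument is irreducible and has label set $L\cap K_i$, so it is determined by the induction hypothesis.
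Now let $s\to^*t$ and $s\to^*t'$.
By termination, $t$ and $t'$ reduce to irreducible terms.
By~\eqref{eq:invariant}, both of these have the sort and the label set of $s$, so they are equal.
\end{proof}

For $K$ connected and $L\subseteq K$, let $\calG(K,L)$ be the directed graph whose vertices are the terms over $\Sigma^c_\HH$ of sort $K$ and label set $L$, and whose arrows are the steps.

\begin{corollary}
\label{c:source-sink}
The graph $\calG(K,L)$ is acyclic. It has exactly one sink, which can be reached from every vertex, and exactly one source.
\end{corollary}

\begin{proof}
The graph is non-empty, as it contains the term $N(K,L)$ defined by $N(K,\emptyset)=K$ and, for $L\neq\emptyset$ and $K,\max L\leadsto K_1,\ldots,K_n$, by
\[
N(K,L)=(\max L,K)\bigl(N(K_1,L\cap K_1),\ldots,N(K_n,L\cap K_n)\bigr).
\]
Acyclicity and the assertion on the sink were shown in the proof of Theorem~\ref{thm:main}.
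Reversing the order of $H$ reverses every rule, which gives the assertion on the source.
\end{proof}

\begin{example}
Let $\HH$ be the path $1-2-3$. Omitting the sorts, $\calG(H,H)$ is the pentagon
\[
1(2(3))\to 2(1,3)\to 3(2(1)),\qquad 1(2(3))\to 1(3(2))\to 3(1(2))\to 3(2(1)).
\]
The successive labels of the head are $1,2,3$ on the first path and $1,1,3,3$ on the second.
Both paths end at the decreasing tree $N(H,H)=3(2(1))$.
\end{example}

\subsection{Normal forms of constructs}

\begin{thm}
\label{thm:constructs}
For every ordered connected hypergraph $\HH$, the system $(\Sigma_\HH,R_\HH)$ is terminating and confluent, on all terms of all sorts.
\end{thm}

\begin{proof}
We make two changes in the proof of Theorem~\ref{thm:main}.
First, a step at the root lowers either the minimum or the maximum of the label of the head, and leaves the other unchanged.
So again only finitely many steps are at the root, and termination follows as before.

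Second, an irreducible term contains no symbol $(Z,J)$ with $|Z|\geq 2$.
Indeed, as noted in~\cite[Sec.~3.1]{CDO26}, the element $z=\max Z$ can always be split off: $[Z]_J\to[(Z\setminus z)(z)]_J$ is a rule.
All labels of an irreducible term are thus singletons, and they increase along every branch because no rule of the first kind applies.
The head of an irreducible term of sort $K$ and label set $L\neq\emptyset$ is therefore $(\min L,K)$, and we conclude as before.
\end{proof}

\begin{rem}
The normal forms are decreasing in Theorem~\ref{thm:main} and increasing in Theorem~\ref{thm:constructs} because the two sets of rules, as defined in~\cite{CLA24}, run in opposite directions on constructions.
Reversing the order of $H$ in one of them makes them agree.
\end{rem}

\section{Local confluence and two-faces}
\label{s:faces}

In this section, we derive the shape of the local confluence diagrams of $(\Sigma^c_\HH,R^c_\HH)$ from Corollary~\ref{c:source-sink}.

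\subsection{The graph of a face}
An \defn{inner edge} of a term is a pair of function symbols, the second being the head of an argument of the first.
It marks an instance of some $[X(Y)]_K$, and \defn{contracting} it means replacing this instance by the corresponding instance of $[X\cup Y]_K$.
By definition, a construct $S$ is a subface of a construct $T$ if $T$ is obtained from $S$ by contractions.
The dimension of $T$ is the sum of the numbers $|X|-1$ over its labels $X$.

In a term over $\Sigma^c_\HH$, an inner edge from a parent labelled $x$ to a child labelled $y$ is an \defn{ascent} if $x<y$.
An ascent carries one step leaving the term, and any other inner edge carries one step arriving at it.
This step alters the symbols labelled $x$ and $y$ and no others, so distinct inner edges lead to distinct neighbours.
For constructions, the step joins the two vertices of the $1$-dimensional face obtained by contracting the inner edge.
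Let $\calG(T)$ be the graph formed by the vertices and the $1$-dimensional subfaces of a construct $T$, oriented by the steps.

\begin{lemma}
\label{l:product}
The graph $\calG(T)$ is the Cartesian product of the graphs $\calG(K,X)$, where $(X,K)$ ranges over the function symbols of $T$.
Hence it is connected and acyclic, it has one source and one sink, and each of its vertices has $\dim T$ neighbours.
\end{lemma}

\begin{proof}
Let $E$ be a set of inner edges of a construction $S$.
Cutting $S$ at the other inner edges, and putting a variable at each cut, splits $S$ into terms that we call blocks.
Contractions preserve sorts and label sets.
So contracting the edges of $E$, in any order, replaces each block of sort $K$ and label set $X$ by the symbol $(X,K)$.
Conversely, by Lemma~\ref{l:labels}, the variables of any term in $\calG(K,X)$ are the input sorts of $(X,K)$, each occurring once, so this term can be put in the place of that symbol.

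A vertex of $T$ is thus an independent choice of one block for each symbol of $T$, and the arrows of $\calG(T)$ are the steps inside one block.
The last sentence of the statement follows from Corollary~\ref{c:source-sink}, and from the fact that a block with label set $X$ has $|X|-1$ inner edges.
\end{proof}

\subsection{Critical pairs}
Two distinct steps leaving the same term \defn{overlap} if their inner edges share a function symbol.
They form a \defn{critical pair} if, in addition, the term has no function symbol besides the three involved, so that no context or substitution can be removed.
A \defn{local confluence diagram} for two steps is a pair of directed paths which start with these steps and have the same end.
A $2$-face is of \defn{type (A)} if it has two labels of cardinality $2$, and of \defn{type (B)} if it has one label of cardinality $3$.

\begin{thm}[{cf.~\cite[Thm.~3.24, Prop.~3.27]{CLA24}}]
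\label{thm:two-faces}
Unordered pairs of distinct steps leaving a common construction are in bijection with the $2$-faces $T$, and $\calG(T)$ is a local confluence diagram for the pair corresponding to $T$. Moreover:
\begin{enumerate}
\item non-overlapping pairs correspond to faces of type (A), for which $\calG(T)$ is a square;
\item overlapping pairs correspond to faces of type (B), for which $\calG(T)$ is an instance in context of some $\calG(K,X)$ with $|X|=3$;
\item the critical pairs are in bijection with the graphs $\calG(K,X)$, for $K$ connected, $X\subseteq K$ and $|X|=3$, and these graphs are local confluence diagrams for them.
\end{enumerate}
\end{thm}

\begin{proof}
Two steps leaving a construction $S$ are given by two ascents of $S$.
Contracting both gives a $2$-face $T$, and $S$ is the source of $\calG(T)$.
Conversely, for any $2$-face $T$, the graph $\calG(T)$ has a unique source, whose blocks contain two inner edges in all, both of them ascents.
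These two maps are inverse to each other.
By Lemma~\ref{l:product}, $\calG(T)$ is a cycle oriented with one source and one sink, that is, a local confluence diagram.

If the two ascents are disjoint, they contract to two labels of cardinality $2$, and $\calG(T)$ is a product of two arrows.
Otherwise they contract to one symbol $(X,K)$ with $|X|=3$, and the factors of $\calG(T)$ other than $\calG(K,X)$ are single vertices.
This proves (1) and (2).
Finally, a critical pair is a term with three function symbols whose two inner edges are ascents, that is, the source of some $\calG(K,X)$ with $|X|=3$.
Every vertex of this graph has two neighbours, so (3) follows from Corollary~\ref{c:source-sink} in the same way.
\end{proof}

\begin{rem}
In~\cite{CLA24}, the diagrams in (3) are expressed through the \defn{reconnected restriction} $(\HH_K)_{\cap X}$, the hypergraph on $X$ whose hyperedges are the non-empty sets $Z\cap X$ with $Z\subseteq K$ connected.
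The two descriptions agree.
Let $x\in X$ and $K,x\leadsto K_1,\ldots,K_n$.
A connected subset of $K$ avoiding $x$ lies in a single $K_i$.
So removing $x$ from $(\HH_K)_{\cap X}$ leaves as components the hypergraphs $(\HH_{K_i})_{\cap(X\cap K_i)}$ with $X\cap K_i\neq\emptyset$.
By induction, erasing sorts and variables identifies the vertices of $\calG(K,X)$ with the constructions of $(\HH_K)_{\cap X}$.
On both sides, a step exchanges a parent with a larger child and keeps the subtrees hanging from them intact, so the arrows match as well.
\end{rem}

\end{document}
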